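\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\dd}{\,\mathrm{d}}
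\DeclareMathOperator{\Ent}{Ent}

\title[Unique Ergodicity for Singular Fractional SDE]{A Short Proof of Unique Ergodicity for Fractional SDE with Singular Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of M\k{a}dry and Mayorcas on the equation
\[
\mathrm{d}X_t=g(X_t)\dd t+u(X_t)\dd t+\mathrm{d}W^H_t,
\]
where $W^H$ is a fractional Brownian motion with $H<1/2$, $u$ is Lipschitz and dissipative, and $g\in B^\alpha_{\infty,\infty}$ has arbitrary size. The theorem gives a stationary solution if $\alpha>\frac12-\frac1{2H}$, a stochastic dynamical system with a unique invariant measure if $\alpha>1-\frac1{2H}$, and Gaussian tails uniformly in time. The proof has two main steps. The integral of $g$ along a solution is bounded independently of where the solution is, which reduces the long time estimates to a differential inequality. A solution can then be moved to any other starting point along a straight line at a finite cost in entropy, and Birkhoff's theorem gives uniqueness. We need no Malliavin calculus, no weighted sewing lemma and no Doob--Khas'minskii theorem.\\[1ex]
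\textbf{MSC2020 Subject Classification:} 37A25, 37A50, 60G22, 60H10, 60H50.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To use a stochastic differential equation for sampling, for averaging out a fast variable, or for estimating a parameter from one long trajectory, one has to know that it has a single equilibrium. We study this question for
\begin{equation}\label{eq:sde}
X_t=X_0+\int_0^t g(X_r)\dd r+\int_0^t u(X_r)\dd r+W^H_t,\qquad t\ge0,
\end{equation}
where $W^H$ is an $\R^d$-valued fractional Brownian motion (fBm), $u$ is regular and confining, and $g$ may be a distribution.

It is the roughness of the noise that makes such equations solvable. After early work on function drifts \cite{NO02}, Catellier and Gubinelli \cite{CG16} obtained strong well-posedness for $u=0$ and $g\in B^\alpha_{\infty,\infty}$ with $\alpha>1-\frac1{2H}$. The stochastic sewing lemma \cite{Le20} has since become the standard tool. Under the weaker condition $\alpha>\frac12-\frac1{2H}$, weak solutions exist \cite{GG25} and are unique in law \cite{BM24}.

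Solutions of \eqref{eq:sde} are not Markov processes. For regular drifts, Hairer \cite{Hai05} restored the Markov property by adding the past of the noise to the state. This led to the notion of a stochastic dynamical system (SDS), for which Hairer and Ohashi \cite{HO07} proved a version of the Doob--Khas'minskii theorem.

The two theories were combined independently by M\k{a}dry and Mayorcas \cite{MM25} and by Dareiotis, Haress and L\^e \cite{DHL25}. The second paper proves uniqueness of the invariant measure for small $g$. Its sequel \cite{DHL26} treats well-posedness under superlinear dissipation and does not address invariant measures. For $g$ of arbitrary size, the only proof we know is that of \cite{MM25}. It develops local-global sewing lemmas, estimates the Jacobian and the Malliavin derivative of the solution, and verifies the strong Feller, irreducibility and quasi-Markov hypotheses of \cite{HO07}. Our purpose is to give a simpler proof of their main result, \cite[Thm.~1.1]{MM25}.

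\begin{thm}\label{th:main}
Let $H\in(0,1/2)$, $g\in B^\alpha_{\infty,\infty}(\R^d;\R^d)$ and $L\ge\lambda>0$. Let $u:\R^d\to\R^d$ satisfy
\begin{equation}\label{eq:u}
|u(x)-u(y)|\le L|x-y|,\qquad \langle u(x)-u(y),x-y\rangle\le-\lambda|x-y|^2\qquad\text{for all }x,y\in\R^d.
\end{equation}
With solutions understood as in Definition~\ref{def:sol}, the following hold.
\begin{enumerate}
\item If $\alpha>\frac12-\frac1{2H}$, then \eqref{eq:sde} has a stationary weak solution (Corollary~\ref{cor:stationary}).
\item If $\alpha>1-\frac1{2H}$, then \eqref{eq:sde} has a pathwise unique global strong solution from every starting point, and these solutions generate a continuous SDS (Theorem~\ref{th:sds}). This SDS has exactly one invariant measure, which is ergodic (Theorem~\ref{th:unique}).
\item In both cases, for each $\gamma\in(0,H)$ there is $\kappa_0=\kappa_0(\gamma,\alpha,H,\|g\|_{B^\alpha_{\infty,\infty}},\lambda,L,d)>0$ such that every solution that is stationary or starts from a deterministic point satisfies (Corollary~\ref{cor:gauss})
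\[
\sup_{t\ge0}\E\exp\big(\kappa\|X\|^2_{C^\gamma([t,t+1])}\big)<\infty\qquad\text{for all }\kappa\le\kappa_0.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The statement in \cite{MM25} is the case $L=\lambda$. Then \eqref{eq:u} forces $u(x)=u(0)-\lambda x$. We never use this.
\end{rem}

\begin{rem}\label{rem:topology}
In \cite[Def.~2.2]{MM25} the noise space carries a weighted H\"older norm, and the solution map is required to be continuous on the support of the law of the noise. Read literally, this fails for some admissible $g$, see Appendix~\ref{app:example}. The continuity established in \cite[Prop.~4.5]{MM25} is continuity in $L^m$ under deterministic perturbations of the noise, which is also contained in Lemma~\ref{lem:flow} below. To obtain an SDS in the original sense of \cite{Hai05}, continuous at every point, we discard a null set of noise paths and refine the topology on the rest. This changes neither the Borel sets, nor the transition probabilities, nor the invariant measures.
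\end{rem}

\subsection{Main Ideas and Organization}

In Section~\ref{sec:apriori} we measure $V=X-W^H$ by how badly it can be predicted, that is, by $V_t-\E[V_t|\cF_s]$. This quantity sees the Lipschitz constant of $u$ but not its size. It yields Gaussian bounds on the increments of $\int g(X_r)\dd r$ that do not depend on time or on the position of $X$. We then regard this integral as part of the forcing of a dissipative ODE, and parts (1) and (3) follow. In \cite{MM25} and \cite{DHL25} the singular term is instead estimated inside an exponentially weighted energy identity.

The local tools in that section are known in other forms. The prediction seminorm comes from \cite{Ger23,GG25}, and a uniform bound on it for Lipschitz $u$ is part of \cite[Thm.~3.1]{DHL25}. Lemma~\ref{lem:onetime} iterates the freezing argument of \cite{FP10,Rom18} and is close to the conditional density estimates of \cite[Sec.~4]{AGRT25}. Lemma~\ref{lem:mart} is the martingale argument of \cite{Dav07,CG16}, and can be seen as the additive case of stochastic sewing. See \cite{BG23} for a related route from conditional first moments to higher ones.

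In Section~\ref{sec:sds} we compare two solutions through a linear Young equation, as in \cite{CG16,GG25,MM25}. One application of Kolmogorov's criterion, with the mollification scale as an extra parameter, then gives the strong solution, the flow and the SDS together.

The largest saving is in Section~\ref{sec:unique}. If $X$ starts from $x$, then $X_t+(1-t)_+(y-x)$ starts from $y$ and equals $X_t$ for $t\ge1$. It solves \eqref{eq:sde} with a shifted noise. The shift is constant after time $1$ and has regularity $1+\alpha H$, which exceeds the Cameron--Martin exponent $H+\frac12$ exactly when $\alpha>1-\frac1{2H}$. So, given the past of the noise, all starting points lead to equivalent laws after time $1$. This is the coupling by change of measure of \cite{ATW06}, used for fBm and regular drifts in \cite{Fan12}. Girsanov couplings also underlie \cite{Hai05,BM24}, and their combination with Birkhoff's theorem is familiar from \cite{EMS01}. What we add is the observation that the entropy cost of this coupling, over the whole half-line, is controlled by the negative Besov norm of $g$.

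Section~\ref{sec:prelim} fixes the setting and lists the results we quote. None of them concerns singular equations, and no lemma of \cite{MM25} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

For a path $y$ on an interval $I$, let $[y]_{\eta;I}$ be its $\eta$-H\"older seminorm and $\|y\|_{\eta;I}=\sup_I|y|+[y]_{\eta;I}$. Filtrations are complete and $\E_s=\E[\,\cdot\,|\cF_s]$. We put $\|\xi\|_{\sg}=\sup_{m\ge1}m^{-1/2}\|\xi\|_{L^m}$, so that $\E\exp(c|\xi|^2/\|\xi\|_{\sg}^2)\le2$ for a universal $c>0$. Two classical inequalities will be used repeatedly.

\begin{itemize}[leftmargin=2em]
\item \emph{Azuma--Hoeffding.} A sum of $n$ martingale differences bounded by $M$ has $\sg$-norm at most $CM\sqrt n$.
\item \emph{Kolmogorov.} Let $\xi$ be a continuous random field on a bounded box in $\R^k$ with values in a separable Banach space. If $\|\xi_p-\xi_{p'}\|_{L^m}\le M|p-p'|^a$, then $\|[\xi]_\eta\|_{L^m}\le CM$ for $0<\eta<a-k/m$. The constant stays bounded as $m\to\infty$, so the same holds with $\sg$-norms on both sides for every $\eta<a$.
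\end{itemize}

Let $G_\sigma$ be convolution with the Gaussian law $\mathcal N(0,\sigma^2I)$. For $\beta<0$,
\[
\|f\|_{\cC^\beta}=\sup_{0<\sigma\le1}\sigma^{-\beta}\|G_\sigma f\|_\infty
\]
is an equivalent norm on $B^\beta_{\infty,\infty}$ \cite[Sec.~2.6.4]{Tri92}. For $\eps,\eps'\in[0,1]$ we have
\begin{equation}\label{eq:besov}
\|G_\eps f\|_{\cC^\beta}\le\|f\|_{\cC^\beta},\quad
\|\nabla f\|_{\cC^{\beta-1}}\le C\|f\|_{\cC^\beta},\quad
\|G_\eps f-G_{\eps'}f\|_{\cC^{\beta-1}}\le C|\eps-\eps'|\|f\|_{\cC^\beta}.
\end{equation}
The second bound follows from $G_\sigma=G_{\sigma/\sqrt2}G_{\sigma/\sqrt2}$. The third follows from the second, because $G_\eps f$ is the average of $f(\cdot+\eps z)$ over a standard Gaussian $z$. By interpolation, $G_\eps f\to f$ in $\cC^{\beta'}$ for all $\beta'<\beta$.

The conditions on $\alpha$ in Theorem~\ref{th:main} are open and both thresholds are negative. Lowering $\alpha$ if necessary, we therefore assume from now on that
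\[
\tfrac12-\tfrac1{2H}<\alpha<0,\qquad \|g\|_{\cC^\alpha}\le N,\qquad g^\eps:=G_\eps g\to g\ \text{ in }\cC^\alpha\text{ as }\eps\to0.
\]
Set $\rho=1+\alpha H$. Then $\frac12<\rho<1$ and $\rho+(\alpha-1)H>0$. The stronger condition $\alpha>1-\frac1{2H}$ reads
\begin{equation}\label{eq:strong}
\rho>H+\tfrac12.
\end{equation}
Unless we say otherwise, constants depend only on $d,H,\alpha,\lambda,L,N$ and on the exponents and time horizon in the statement. In particular they are the same for $g$ and for all $g^\eps$.

\subsection{Noises and Solutions}

We represent the fBm through a two-sided Brownian motion $B$,
\begin{equation}\label{eq:mvn}
W^H_t=c_H\int_\R\big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big)\dd B_r,
\end{equation}
with $c_H$ such that $W^H_1$ is standard Gaussian. Put $c_0=c_H/\sqrt{2H}\le1$.

\begin{defn}
A \emph{noise} is a continuous adapted process $(W_t)_{t\ge0}$, locally bounded in $L^2$, such that for all $s<t$ the variable $W_t-\E_sW_t$ is independent of $\cF_s$ and has law $\mathcal N(0,\sigma_{s,t}^2I)$, where $c_0(t-s)^H\le\sigma_{s,t}\le(t-s)^H$.
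\end{defn}

The fBm is a noise for its own filtration, and for any filtration in which $B$ is a Brownian motion. A noise remains a noise if we add a deterministic continuous path. It also remains one if we restart it at a deterministic time $s$ and condition on an event of $\cF_s$. For $\cF_s$-measurable $\xi$ and bounded measurable $f$,
\begin{equation}\label{eq:lnd}
\E_sf(\xi+W_t)=(G_{\sigma_{s,t}}f)(\xi+\E_sW_t).
\end{equation}

\begin{defn}\label{def:sol}
Let $W$ be a noise and $X$ a continuous adapted process with $X_0\in L^2$. Put
\begin{equation}\label{eq:Gamma}
V=X-W,\qquad \Gamma_t=V_t-V_0-\int_0^tu(X_r)\dd r.
\end{equation}
We call $X$ a \emph{solution} with drift $g$ and noise $W$ if
\begin{enumerate}[label=(\roman*)]
\item there are $g_n\in C_b^\infty$ with $\|g_n-g\|_{\cC^\alpha}\to0$ and $\int_0^\cdot g_n(X_r)\dd r\to\Gamma$ locally uniformly in probability;
\item for each $T$ there is $C_T<\infty$ with $\|V_t-V_s\|_{L^2}\le C_T|t-s|^\rho$ for $s,t\in[0,T]$.
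\end{enumerate}
A solution of \eqref{eq:sde} is a solution with $W=W^H$. It is \emph{strong} if it is adapted to the filtration generated by $X_0$ and $W$.
\end{defn}

These are the $(1+\alpha H,2)$-regular solutions of \cite[Defs.~4.6, 4.7]{MM25}, the class in which uniqueness is asserted there. Lowering $\alpha$ only enlarges it. For a drift in $C_b^\infty$, the classical solution is a solution in this sense.

\subsection{Stochastic Dynamical Systems and the Stationary Noise Process}

We recall the definitions of \cite[Sec.~2]{Hai05}. A \emph{stationary noise process} consists of a Polish space $\cW$, a Feller semigroup $\cP_t$ on $\cW$ with a unique invariant probability measure $\bP$, and a measurable semiflow $\theta_t$ that pushes $\cP_t(w,\cdot)$ forward to $\delta_w$. A \emph{continuous SDS} over it is a family of maps $\Lambda_t:\R^d\times\cW\to\R^d$ such that
\begin{equation}\label{eq:cocycle}
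\Lambda_0(x,w)=x,\qquad \Lambda_{s+t}(x,w)=\Lambda_s(\Lambda_t(x,\theta_sw),w),
\end{equation}
and such that $(x,w)\mapsto(\Lambda_t(x,\theta_{T-t}w))_{t\in[0,T]}$ is a continuous map into $C([0,T];\R^d)$ for every $T$.

Let $(w^t)_{t\ge0}$ be the Markov process with semigroup $\cP_t$ started from $w$. By \eqref{eq:cocycle}, $Z_t=(\Lambda_t(x,w^t),w^t)$ is a Markov process, whose semigroup we call $\cQ_t$. An \emph{invariant measure} of the SDS is an invariant probability measure of $\cQ_t$. Its second marginal is necessarily $\bP$. It is \emph{ergodic} if the corresponding stationary process $Z$ is ergodic.

For the fBm, let $\cW$ be the completion of the smooth, compactly supported paths $w:\R_-\to\R^d$ with $w_0=0$ under the norm
\[
\|w\|_\cW=\sup_{s\ne t}\frac{|w_t-w_s|}{|t-s|^{H/2}(1+|s|+|t|)^{1/2}},
\]
and let $(\theta_tw)_r=w_{r-t}-w_{-t}$. We quote the following from \cite[Sec.~3]{Hai05}. It is stated there for the past of $B$, together with the fact that \eqref{eq:mvn} maps the space of Brownian pasts isomorphically onto $\cW$. Our coordinates are those of \cite[Sec.~4]{HO07} and \cite{MM25}.

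\begin{prop}[Hairer]\label{prop:noise}
The path $W^H|_{\R_-}$ belongs to $\cW$ almost surely; call its law $\bP$. There is a linear map $\cA$, bounded from $\cW$ to $C^{H/2}([0,T];\R^d)$ for each $T$, with the following properties. For $w\in\cW$, let $W^w$ be equal to $w$ on $\R_-$ and put
\[
W^w_t=(\cA w)_t+c_H\int_0^t(t-r)^{H-1/2}\dd B_r,\qquad w^t=(W^w_{t+r}-W^w_t)_{r\le0},\qquad t\ge0.
\]
Then $W^H=W^w$ almost surely for $w=W^H|_{\R_-}$. The map $w\mapsto w^t$ is almost surely continuous from $\cW$ to $\cW$. The process $(w^t)$ is Markov, and if $\cP_t$ denotes its semigroup, then $(\cW,\cP_t,\bP,\theta_t)$ is a stationary noise process.
\end{prop}

For fixed $w\in\cW$, the process $W^w|_{\R_+}$ is a noise. Kolmogorov's criterion gives
\begin{equation}\label{eq:holder}
\sup_{s}\big\|[W^H]_{\gamma;[s,s+1]}\big\|_{\sg}\le C_\gamma\quad(\gamma<H),\qquad
\big\|[W^w]_{H/2;[0,T]}\big\|_{\sg}\le C_T(1+\|w\|_\cW).
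\end{equation}

\section{A Priori Estimates and Tightness}\label{sec:apriori}

This section does not use \eqref{eq:strong}, except where stated. Its main result is the following bound.

\begin{thm}\label{th:tight}
Let $\gamma\in(0,H)$ and $t\ge0$, and let $W$ be a noise with $\|[W]_{\gamma;[s,s+1]}\|_{\sg}\le M$ for all $s\in[0,t]$. Then every solution satisfies
\[
\|X\|_{\gamma;[t,t+1]}\le C\big(e^{-\lambda t}|X_0|+|u(0)|\big)+\Xi_t,\qquad\text{where }\ \|\Xi_t\|_{\sg}\le C(1+M)
\]
and $C$ does not depend on $t$.
\end{thm}

We first bound $f(X_t)$ in conditional mean at a single time, and then integrate in time.

\begin{lem}\label{lem:onetime}
Let $\beta<0$ satisfy $\rho+(\beta-1)H>0$, let $q\in\{2,\infty\}$ and $0<t-s\le1$. Let $W$ be a noise and $V_t$ an integrable random variable with
\[
\big\|\E_r|V_t-\E_rV_t|\big\|_{L^q}\le K(t-r)^\rho\qquad\text{for all }r\in[s,t).
\]
Then for $f\in C_b^\infty$,
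\[
\|\E_sf(V_t+W_t)\|_{L^q}\le C\|f\|_{\cC^\beta}\big(1+K(t-s)^{\rho-H}\big)(t-s)^{\beta H}.
\]
\end{lem}

\begin{proof}
Put $\ell_k=2^{-k}(t-s)$, $s_k=t-\ell_k$, $\xi_k=\E_{s_k}V_t$ and $F_k=\E_sf(\xi_k+W_t)$. Since $f$ is Lipschitz, $F_k\to\E_sf(V_t+W_t)$ in $L^q$. By \eqref{eq:lnd}, $|F_0|\le C\|f\|_{\cC^\beta}\ell_0^{\beta H}$.

Both $\xi_k$ and $\xi_{k+1}$ are $\cF_{s_{k+1}}$-measurable. Conditioning first on $\cF_{s_{k+1}}$ and using \eqref{eq:lnd} and \eqref{eq:besov}, we get
\[
|F_{k+1}-F_k|\le C\|f\|_{\cC^\beta}\,\ell_k^{(\beta-1)H}\,\E_s|\xi_{k+1}-\xi_k|.
\]
As $\xi_{k+1}-\xi_k=\E_{s_{k+1}}(V_t-\xi_k)$, the last factor has $L^q$-norm at most $K\ell_k^\rho$. Summing the geometric series $\sum_k\ell_k^{\rho+(\beta-1)H}$ gives the claim.
\end{proof}

\begin{lem}\label{lem:mart}
Let $\eta>1/2$ and $q\in\{2,\infty\}$. Let $a$ be a bounded continuous adapted process with $\|\E_ra_{r'}\|_{L^q}\le M(r'-r)^{\eta-1}$ for $s\le r<r'\le t$. Then $\int_s^ta_r\dd r$ is bounded by $CM(t-s)^\eta$, in $L^2$ if $q=2$ and in the $\sg$-norm if $q=\infty$.
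\end{lem}

\begin{proof}
For an interval $I\subset[s,t]$ write $A_I=\int_Ia_r\dd r$, so that $\|\E_{\min I}A_I\|_{L^q}\le2M|I|^\eta$. Let $S_k=\sum_I\E_{\min I}A_I$, where $I$ runs over the $2^k$ dyadic subintervals of $[s,t]$ of generation $k$. The difference $A_{[s,t]}-S_k$ is a sum of $2^k$ martingale differences of size $O(2^{-k})$, so it tends to $0$ in $L^2$. If $I'$ denotes the right half of $I$, then
\[
S_{k+1}-S_k=\sum_I\big(\E_{\min I'}A_{I'}-\E_{\min I}A_{I'}\big)
\]
is a sum of $2^k$ martingale differences, each of $L^q$-norm at most $4M2^{-k\eta}(t-s)^\eta$. By orthogonality if $q=2$, and by Azuma--Hoeffding if $q=\infty$, its norm is at most $CM2^{-k(\eta-1/2)}(t-s)^\eta$. Sum over $k$ and add the bound on $S_0$.
\end{proof}

\begin{prop}\label{prop:predict}
There are constants $\delta\in(0,1]$ and $K_0$ such that, for every solution and all $0<t-s\le\delta$,
\begin{equation}\label{eq:predict}
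\E_s|V_t-\E_sV_t|\le K_0(t-s)^\rho\qquad\text{almost surely.}
\end{equation}
\end{prop}

\begin{proof}
Fix $s_0\ge0$ and an event $E\in\cF_{s_0}$ of positive probability, and work under $\PP(\,\cdot\,|E)$. This does not change $\E_s$ for $s\ge s_0$, and $X$ is still a solution after time $s_0$. The number
\[
K=\sup_{s_0\le s<t\le s_0+\delta}\frac{\|V_t-\E_sV_t\|_{L^2}}{(t-s)^\rho}
\]
is finite by Definition~\ref{def:sol}(ii). Apply Lemmas~\ref{lem:onetime} and~\ref{lem:mart} to $g_n(X)$, with $q=2$, $\beta=\alpha$ and $\eta=\rho$. By Fatou's lemma, for $s,t$ as in the supremum,
\[
\|\Gamma_t-\Gamma_s\|_{L^2}\le CN(1+K\delta^{\rho-H})(t-s)^\rho.
\]
Since $\E_sV_t$ is the best $\cF_s$-measurable approximation of $V_t$, it is at least as good as $V_s+\int_s^tu(\E_sX_r)\dd r$. Hence
\[
\|V_t-\E_sV_t\|_{L^2}\le\|\Gamma_t-\Gamma_s\|_{L^2}+L\int_s^t\|X_r-\E_sX_r\|_{L^2}\dd r.
\]
The integrand is at most $K\delta^\rho+\sqrt d$. Dividing by $(t-s)^\rho$ gives
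\[
K\le CN+L\sqrt d+K\big(CN\delta^{\rho-H}+L\delta\big).
\]
Choose $\delta$ so that the last bracket is at most $1/2$. Then $K\le K_0:=2(CN+L\sqrt d)$. As $E$ was arbitrary, $\E_{s_0}|V_t-\E_{s_0}V_t|^2\le K_0^2(t-s_0)^{2\rho}$ almost surely.
\end{proof}

\begin{cor}\label{cor:avg}
Let $\beta=\alpha$, or let $\beta=\alpha-1$ and assume \eqref{eq:strong}. Let $X$ be a solution with drift $g$. Let $Y$ be a deterministic continuous path plus a convex combination of solutions that have a common noise and drifts of $\cC^\alpha$-norm at most $N$. Then for $f\in C_b^\infty$ and $0\le t-s\le1$,
\begin{align}
\Big\|\int_s^tf(Y_r)\dd r\Big\|_{\sg}&\le C\|f\|_{\cC^\beta}(t-s)^{1+\beta H},\label{eq:avg1}\\
\Big\|\Gamma_t-\Gamma_s-\int_s^tf(X_r)\dd r\Big\|_{\sg}&\le C\|g-f\|_{\cC^\beta}(t-s)^{1+\beta H}.\label{eq:avg2}
\end{align}
\end{cor}

\begin{proof}
In both cases $\rho+(\beta-1)H>0$ and $1+\beta H>1/2$. The bound \eqref{eq:predict} is preserved by convex combinations and by deterministic shifts, so it holds for $Y-W$. For $t-s\le\delta$, \eqref{eq:avg1} now follows from Lemmas~\ref{lem:onetime} and~\ref{lem:mart} with $q=\infty$. Longer intervals are cut into $\lceil1/\delta\rceil$ pieces. For \eqref{eq:avg2}, apply \eqref{eq:avg1} to $g_n-f$ and use Fatou's lemma.
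\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tight}]
Put $U=\Gamma+W$ and $\zeta_s=[U]_{\gamma;[s,s+1]}$. By \eqref{eq:avg2} with $f=0$, $\beta=\alpha$ and by Kolmogorov's criterion, $\|\zeta_s\|_{\sg}\le C+M$ for $s\le t$. The rest of the argument is deterministic.

On $[s,s+1]$ let $z=U-U_s$ and $y=X-z$. Then $\dot y=u(y+z)$, and \eqref{eq:u} gives $\langle y,\dot y\rangle\le-\lambda|y|^2+|y||u(z)|$. Since $|z|\le\zeta_s$, we obtain
\begin{equation}\label{eq:step}
|X_r|\le e^{-\lambda(r-s)}|X_s|+|u(0)|+(1+L)\zeta_s,\qquad r\in[s,s+1].
\end{equation}
Iterating over $s=0,1,\dots,\lfloor t\rfloor$ and using \eqref{eq:step} once more with $s=t$ yields
\[
\sup_{[t,t+1]}|X|\le e^{-\lambda t}|X_0|+C|u(0)|+C\zeta_t+C\sum_{0\le k\le t}e^{-\lambda(t-k)}\zeta_k.
\]
Finally, $[X]_{\gamma;[t,t+1]}\le\zeta_t+|u(0)|+L\sup_{[t,t+1]}|X|$. We take for $\Xi_t$ the sum of the terms containing $\zeta$.
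\end{proof}

\begin{cor}\label{cor:gauss}
Part (3) of Theorem~\ref{th:main} holds.
\end{cor}

\begin{proof}
By \eqref{eq:holder} and Theorem~\ref{th:tight}, there is $\kappa_0$ as in the statement with $\sup_t\E\exp(2\kappa_0\Xi_t^2)\le2$. This settles the case of deterministic $X_0$. If $X$ is stationary, the law of $\|X\|_{\gamma;[t,t+1]}$ does not depend on $t$, and we remove the term $e^{-\lambda t}|X_0|$ by letting $t\to\infty$ and using Fatou's lemma.
\end{proof}

To construct solutions we pass to the limit in the mollified equations.

\begin{lem}\label{lem:limit}
Let $\eps_n\to0$ and let $X^n$ be a solution with drift $g^{\eps_n}$ and noise $W^n$. Suppose that $(X^n,W^n)\to(X,W)$ in law, that $X_0\in L^2$, and that $W$ is a noise for a filtration to which $X$ is adapted. Then $X$ is a solution with drift $g$.
\end{lem}

\begin{proof}
The path $\Gamma$ in \eqref{eq:Gamma} is a continuous function of $(X,W)$. By Fatou's lemma, \eqref{eq:avg2} with $\beta=\alpha$ therefore passes from $X^n$ to $X$. Taking $f=g^{1/k}$ and using Kolmogorov's criterion gives (i). Taking $f=0$ shows that $\Gamma$ is $\rho$-H\"older in $L^2$. By Gr\"onwall's lemma $X$ is then locally bounded in $L^2$, so $\int_0^\cdot u(X_r)\dd r$ is locally Lipschitz in $L^2$. This gives (ii).
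\end{proof}

\begin{cor}\label{cor:stationary}
There is a solution $X$ of \eqref{eq:sde}, for a filtration in which $B$ is a Brownian motion, such that the law of $(X_{t+\cdot},\,W^H_{t+\cdot}-W^H_t)$ on $C(\R_+)\times C(\R)$ does not depend on $t\ge0$.
\end{cor}

\begin{proof}
Let $\tau_n$ be uniform on $[0,n]$ and independent of $B$. Let $X^n$ solve the equation with drift $g^{1/n}$ and noise $W^H$, started from $0$ at time $-\tau_n$. Theorem~\ref{th:tight}, applied conditionally on $\tau_n$, bounds $\|X^n\|_{H/2;[t,t+1]}$ in $L^2$ uniformly in $n$ and $t\ge0$. So the triples $(X^n|_{\R_+},W^H,B)$ are tight. Let $(X,W^H,B)$ be a limit in law.

Shifting the $n$-th triple by $t$, and recentring $W^H$ and $B$, has the same effect on its law as replacing $\tau_n$ by $\tau_n+t$. This changes the law by at most $t/n$ in total variation, so the limit is shift invariant.

The joint law of $(W^H,B)$ does not depend on $n$, so \eqref{eq:mvn} holds in the limit. Independence is preserved by convergence in law, so the increments of $B$ after time $s\ge0$ are independent of $\cF_s=\sigma(X|_{[0,s]},B|_{(-\infty,s]})$. Thus $W^H$ is a noise for this filtration and Lemma~\ref{lem:limit} applies.
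\end{proof}

\section{Construction of the SDS}\label{sec:sds}

From now on we assume \eqref{eq:strong}.

\subsection{Stability Estimates}

\begin{prop}\label{prop:stab}
Let $X$ be a solution with drift $g$. Let $X'$ be the classical solution with the same noise, a drift $f\in C_b^\infty$ with $\|f\|_{\cC^\alpha}\le N$, and an $\cF_0$-measurable initial value in $L^2$. Then for all $m\ge1$ and $T>0$,
\[
\Big\|\sup_{[0,T]}|X-X'|\Big\|_{L^m}\le C\big(\|X_0-X_0'\|_{L^{2m}}+\|g-f\|_{\cC^{\alpha-1}}\big).
\]
\end{prop}

\begin{proof}
Let $D=X-X'$. Write $u(X_r)-u(X_r')=J_rD_r$, where $J_r=(u(X_r)-u(X'_r))D_r^\top/|D_r|^2$ (with $0/0=0$) has norm at most $L$. Then $D_t=D_0+\int_0^t\dot A_rD_r\dd r+R_t$ with
\[
A_t=\int_0^1\!\!\int_0^t\nabla f(X_r'+\nu D_r)\dd r\dd\nu+\int_0^tJ_r\dd r,\qquad R_t=\Gamma_t-\int_0^tf(X_r)\dd r.
\]
Fix $\eta\in(1/2,\rho-H)$. Corollary~\ref{cor:avg} with $\beta=\alpha-1$, together with \eqref{eq:besov} and Kolmogorov's criterion, gives
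\[
\big\|[A]_{\eta;[0,T]}\big\|_{\sg}\le C,\qquad\big\|[R]_{\eta;[0,T]}\big\|_{\sg}\le C\|g-f\|_{\cC^{\alpha-1}}.
\]
By Lemma~\ref{lem:gronwall}, $\sup_{[0,T]}|D|\le C\exp(C[A]_\eta^{1/\eta})(|D_0|+[R]_\eta)$. The exponential has moments of all orders because $1/\eta<2$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

For a continuous path $\omega$ and $\eps\in(0,1]$, let $\phi^\eps_{s,t}(x;\omega)$, $s\le t$, be the flow of the equation $\mathrm dy=(g^\eps+u)(y)\dd t+\mathrm d\omega$. It is continuous in $(\eps,s,t,x)$. For $\eps\ge\eps_0>0$ and bounded times, it is Lipschitz in $\omega$ for the supremum norm, with a constant depending on $\eps_0$.

\begin{lem}\label{lem:flow}
Fix $\gamma\in(0,H)$ and $T,M>0$, and consider noises $W$ with $\|[W]_{\gamma;[0,T+1]}\|_{\sg}\le M$.
\begin{enumerate}[label=(\roman*)]
\item Almost surely, $(\eps,s,t,x)\mapsto\phi^\eps_{s,t}(x;W)$ extends continuously to $[0,1]\times\{0\le s\le t\le T\}\times\R^d$.
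\item If $W^n$ and $W$ are such noises and $\sup_{[0,T]}|W^n-W|\to0$ in $L^m$, then on every compact set the supremum of the difference of the extended flows tends to $0$ in $L^m$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $R>0$. Constants may now depend on $R$, $M$ and $|u(0)|$. For $\eps\in(0,1]$, $s\in[0,T]$ and $x\in[-R,R]^d$, consider the random path $\xi(\eps,s,x)=(\phi^\eps_{s,s\vee t}(x;W))_{t\in[0,T]}$. We claim that for every $m$,
\[
\Big\|\sup_{[0,T]}|\xi(\eps,s,x)-\xi(\eps',s',x')|\Big\|_{L^m}\le C\big(|\eps-\eps'|+|s-s'|^\gamma+|x-x'|\big).
\]
Say $s\le s'$. By Theorem~\ref{th:tight}, the $L^{2m}$-norm of $\sup_{t\in[s,s']}|\phi^\eps_{s,t}(x;W)-x|$ is at most $C(s'-s)^\gamma$. This proves the claim up to time $s'$. From time $s'$ on, it follows from Proposition~\ref{prop:stab} with drifts $g^\eps,g^{\eps'}$ and initial values $\phi^\eps_{s,s'}(x;W),x'$, and from \eqref{eq:besov}.

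By Kolmogorov's criterion, the $(\gamma/2)$-H\"older seminorm of $\xi$ as a function of $(\eps,s,x)$ has all moments bounded by constants. This proves (i). It also shows that replacing $\eps$ by $\eps\vee\eps_0$ changes the flow by at most $C\eps_0^{\gamma/2}$, uniformly on compact sets and in $L^m$. The flows with $\eps\ge\eps_0$ are Lipschitz in the driving path, so (ii) follows by letting $n\to\infty$ and then $\eps_0\to0$.
\end{proof}

\subsection{Well-Posedness and the SDS}

Let $\Delta=[0,1]\times\{s\le t\le0\}\times\R^d$. Let $\cW_*$ be the set of $w\in\cW$ for which $(\eps,s,t,x)\mapsto\phi^\eps_{s,t}(x;w)$ has a continuous extension $\phi(w)$ to $\Delta$. The graph $\{(w,\phi(w)):w\in\cW_*\}$ consists of the pairs $(w,\Psi)\in\cW\times C(\Delta;\R^d)$ with
\[
\Psi(\eps,s,t,x)=\phi^\eps_{s,t}(x;w)\qquad\text{whenever }\eps>0.
\]
It is therefore closed, where $C(\Delta;\R^d)$ carries the topology of locally uniform convergence. We give $\cW_*$ the Polish topology of this graph. A continuous injection between Polish spaces maps Borel sets to Borel sets \cite[Thm.~15.1]{Kec95}, so $\cW_*$ is a Borel subset of $\cW$ and both topologies give it the same Borel sets.

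\begin{thm}\label{th:sds}
Let $W$ be $W^H$, or $W^w$ for some $w\in\cW$, and let $X_0\in L^2$ be $\cF_0$-measurable. Then $X_t=\phi^0_{0,t}(X_0;W)$ is a strong solution, and it is the only solution with this noise and initial value. Moreover, $(\cW_*,\cP_t,\bP,\theta_t)$ is a stationary noise process,
\[
\Lambda_t(x,w)=\phi^0_{-t,0}(x;w)
\]
is a continuous SDS over it, and $\Lambda_t(x,w^t)=\phi^0_{0,t}(x;W^w)$.
\end{thm}

\begin{proof}
By \eqref{eq:holder}, Lemma~\ref{lem:flow} applies to $W$. The limit $\phi^0_{0,\cdot}(X_0;W)$ is adapted to $(X_0,W)$ and is a solution by Lemma~\ref{lem:limit}. By Proposition~\ref{prop:stab} with $f=g^\eps$, any solution is the limit of $\phi^\eps_{0,\cdot}(X_0;W)$. This proves the first assertion.

Applying Lemma~\ref{lem:flow}(i) to the fBm restarted at times $-1,-2,\dots$ gives $\bP(\cW_*)=1$. Since $\phi^\eps_{s,r}(x;\theta_tw)=\phi^\eps_{s-t,r-t}(x;w)$, the shifts preserve $\cW_*$. For $s\le r\le t$ and $\eps>0$, the flow property gives
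\begin{equation}\label{eq:concat}
\phi^\eps_{s-t,r-t}(x;w^t)=\phi^\eps_{s\vee0,r\vee0}\big(\phi^\eps_{s\wedge0,r\wedge0}(x;w);W^w\big).
\end{equation}
If $w\in\cW_*$, the right-hand side almost surely extends continuously to $\eps=0$, by Lemma~\ref{lem:flow}(i). So $w^t\in\cW_*$ almost surely, and the choice $s=0$, $r=t$ gives the last assertion of the theorem.

Suppose that $w_n\to w$ in $\cW_*$. Then $w_n^t\to w^t$ in $\cW$ by Proposition~\ref{prop:noise}. Since $W^{w_n}-W^w=\cA(w_n-w)$ on $\R_+$, Lemma~\ref{lem:flow}(ii) and \eqref{eq:concat} give $\phi(w_n^t)\to\phi(w^t)$ in probability. Thus $\cP_t$ is Feller on $\cW_*$. The other properties of a stationary noise process are inherited from $\cW$.

Finally, the flow property passes to the limit $\eps\to0$ and gives \eqref{eq:cocycle}. The path $t\mapsto\Lambda_t(x,\theta_{T-t}w)=\phi^0_{-T,t-T}(x;w)$ is continuous, and depends continuously on $(x,w)$ by the definition of the topology of $\cW_*$.
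\end{proof}

\section{Uniqueness of the Invariant Measure}\label{sec:unique}

\begin{thm}\label{th:unique}
The SDS $\Lambda$ has exactly one invariant measure, and this measure is ergodic.
\end{thm}

\subsection{An Entropy Bound}

For $x\in\R^d$ and $w\in\cW$, let $X$ be the solution from $x$ with noise $W^w$. Let $\Pi_{x,w}$ be the law of
\begin{equation}\label{eq:tail}
(X_t,\ W^w_t-W^w_1)_{t\ge1}
\end{equation}
on $C([1,\infty);\R^{2d})$. Write $\Ent(\mu|\nu)=\int\log\frac{\mathrm d\mu}{\mathrm d\nu}\dd\mu$ if $\mu\ll\nu$, and $\Ent(\mu|\nu)=\infty$ otherwise. On a Polish space, $\Ent$ is jointly lower semicontinuous under weak convergence \cite[Lem.~1.4.3]{DE97}. It does not increase when both measures are pushed forward by the same map.

\begin{prop}\label{prop:entropy}
For all $x,y\in\R^d$ and $w\in\cW$,
\[
\Ent(\Pi_{x,w}\,|\,\Pi_{y,w})\le C(1+|x-y|)^2.
\]
In particular $\Pi_{x,w}\ll\Pi_{y,w}$.
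\end{prop}

\begin{proof}
By Lemma~\ref{lem:flow} and lower semicontinuity, it suffices to prove the bound for the drift $g^\eps$, with $C$ independent of $\eps$. Write $b=g^\eps+u$ and $z=y-x$, and let $X$ be the solution from $x$. The process $Y_t=X_t+(1-t)_+z$ satisfies
\[
Y_t=y+\int_0^tb(Y_r)\dd r+W^w_t+h_t,\qquad h_t=-(t\wedge1)z+\int_0^{t\wedge1}\big(b(X_r)-b(Y_r)\big)\dd r.
\]
The shift $h$ is adapted and is constant after time $1$. Applying \eqref{eq:avg1} with $f=g^\eps$ and $\beta=\alpha$ to $X$ and to $Y$ separately, and using $|u(X)-u(Y)|\le L|z|$, we get
\begin{equation}\label{eq:h}
\|h_t-h_s\|_{L^2}\le C(1+|z|)|t-s|^\rho.
\end{equation}

Put $a=H+\frac12$ and $c=\sin(\pi a)/(\pi c_H)$, and define the adapted process
\begin{equation}\label{eq:v}
v_t=c\int_0^t(t-r)^{-a}\,\dot h_r\dd r=c\,t^{-a}h_t+c\,a\int_0^t\frac{h_t-h_r}{(t-r)^{1+a}}\dd r.
\end{equation}
The two expressions agree by integration by parts. From the first one and the identity $\int_s^t(t-r)^{a-1}(r-s)^{-a}\dd r=\pi/\sin(\pi a)$ we obtain
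\begin{equation}\label{eq:abel}
c_H\int_0^t(t-r)^{H-1/2}v_r\dd r=h_t.
\end{equation}
We bound $v$ by the second expression and \eqref{eq:h}. For $t\le2$ we get $\|v_t\|_{L^2}\le C(1+|z|)$, because $\rho>a$ by \eqref{eq:strong}. For $t\ge2$ only $r\le1$ contributes to the integral, so $\|v_t\|_{L^2}\le C(1+|z|)t^{-a}$. As $2a>1$,
\begin{equation}\label{eq:cost}
\E\int_0^\infty|v_t|^2\dd t\le C(1+|z|)^2.
\end{equation}

Since $b$ is Lipschitz, $|\dot h|\le C_\eps|z|\mathbf 1_{[0,1]}$. By the first expression in \eqref{eq:v}, $\int_0^\infty|v_t|^2\dd t$ is thus bounded by a deterministic constant, depending on $\eps$ and $z$. So Girsanov's theorem applies on the whole half-line: under the probability measure
\[
\mathrm d\QQ=\exp\Big(-\int_0^\infty v_t\cdot\mathrm dB_t-\frac12\int_0^\infty|v_t|^2\dd t\Big)\dd\PP,
\]
the process $B+\int_0^\cdot v_r\dd r$ is a Brownian motion on $\R_+$. By \eqref{eq:abel}, the law of $W^w+h$ under $\QQ$ is the law of $W^w$ under $\PP$. After time $1$ we have $Y=X$, and $W^w+h$ has the same increments as $W^w$. Hence the random variable \eqref{eq:tail} has law $\Pi_{x,w}$ under $\PP$ and law $\Pi_{y,w}$ under $\QQ$. Therefore
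\[
\Ent(\Pi_{x,w}\,|\,\Pi_{y,w})\le\Ent(\PP\,|\,\QQ)=\frac12\,\E\int_0^\infty|v_t|^2\dd t,
\]
and \eqref{eq:cost} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:unique}}

\emph{Existence.} Take the solution of Corollary~\ref{cor:stationary} and put $w=W^H|_{\R_-}$. The pair $(X_0,w)$ is independent of $B|_{\R_+}$. By Theorem~\ref{th:sds}, $(X_t,w^t)$ is the Markov process $Z$ started from $(X_0,w)$. It is stationary, so the law of $(X_0,w)$ is invariant.

\emph{Uniqueness.} Let $F(x,w)$ be a bounded measurable function of $x$ and of finitely many values of $w$. Such functions determine a measure on $\R^d\times\cW_*$. Let $\PP_{x,w}$ be the law of $Z$ started from $(x,w)$, and put
\[
\bar F=\limsup_{n\to\infty}\frac1n\sum_{k=1}^nF(Z_k),\qquad\varphi(x,w)=\E_{x,w}\bar F.
\]
Let $\mu$ be any invariant measure. By Birkhoff's theorem, $\int F\dd\mu=\E_\mu\bar F=\int\varphi\dd\mu$. Since $\bar F$ is shift invariant, the Markov property gives $\varphi(Z_k)=\E_\mu[\bar F|Z_0,\dots,Z_k]$. By stationarity and martingale convergence,
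\begin{equation}\label{eq:invariant}
\E_\mu|\bar F-\varphi(Z_0)|=\E_\mu|\bar F-\varphi(Z_k)|\to0\qquad\text{as }k\to\infty.
\end{equation}
So for $\mu$-almost every $(x,w)$, the variable $\bar F$ is $\PP_{x,w}$-almost surely equal to the constant $\varphi(x,w)$.

Now $\bar F$ is a function of \eqref{eq:tail}, because $F(Z_k)$ is one for all large $k$. Since $\Pi_{0,w}\ll\Pi_{x,w}$, the variable $\bar F$ is also $\PP_{0,w}$-almost surely equal to that constant. Thus $\varphi(x,w)=\varphi(0,w)$ for $\mu$-almost every $(x,w)$, and
\[
\int F\dd\mu=\int\varphi(0,w)\,\bP(\mathrm dw).
\]
The right-hand side does not depend on $\mu$, which proves uniqueness.

\emph{Ergodicity.} By the argument of \eqref{eq:invariant}, a shift invariant event agrees $\PP_\mu$-almost surely with an event $\{Z_0\in S\}$. If $\mu(S)>0$, conditioning on this event shows that $\mu(\,\cdot\,|S)$ is invariant. By uniqueness it equals $\mu$, so $\mu(S)=1$. This completes the proof of Theorem~\ref{th:unique}, and with it that of Theorem~\ref{th:main}.\qed

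\appendix

\section{A Gr\"onwall Lemma for Young Equations}

The following estimate is standard. We include the proof.

\begin{lem}\label{lem:gronwall}
Let $\eta\in(1/2,1)$. On $[0,T]$, let $A$ be a Lipschitz matrix-valued path, $R$ an $\eta$-H\"older path and $D$ a continuous path with $D_t=D_0+\int_0^t\dot A_rD_r\dd r+R_t$. Then, with $C=C(\eta,T,d)$,
\[
\sup_{[0,T]}|D|\le C\exp\big(C[A]_\eta^{1/\eta}\big)\big(|D_0|+[R]_\eta\big).
\]
\end{lem}

\begin{proof}
The path $D$ is $\eta$-H\"older. Let $I=[s_0,s_0+\ell]\subset[0,T]$ with $\ell\le1$. Young's inequality \cite{You36} states that, for $s<t$ in $I$ and some $c=c(\eta,d)\ge1$,
\[
\Big|\int_s^t\dot A_r(D_r-D_s)\dd r\Big|\le c[A]_\eta[D]_{\eta;I}(t-s)^{2\eta}.
\]
As $|D_s|\le|D_{s_0}|+\ell^\eta[D]_{\eta;I}$, we get
\[
[D]_{\eta;I}\le[A]_\eta|D_{s_0}|+2c[A]_\eta\ell^\eta[D]_{\eta;I}+[R]_\eta.
\]
If $4c[A]_\eta\ell^\eta\le1$, this gives $[D]_{\eta;I}\le2[A]_\eta|D_{s_0}|+2[R]_\eta$, and so $\sup_I|D|\le2|D_{s_0}|+2[R]_\eta$. Iterate over the at most $C(1+[A]_\eta^{1/\eta})$ such intervals needed to cover $[0,T]$.
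\end{proof}

\section{Discontinuity in the H\"older Topology}\label{app:example}

This example justifies Remark~\ref{rem:topology} and is not used in the proof. Let $d=2$, $u(x)=-x$ and $g(x)=(0,|x_1|^{-a})$, where $0<a<\min\{1,\frac1{2H}-1\}$. By scaling, $g\in B^{-a}_{\infty,\infty}$, so part (2) of Theorem~\ref{th:main} applies.

For $w\in\cW$ put $\omega_t=w_{t-1}-w_{-1}$, $t\in[0,1]$, and let $y$ solve $\mathrm dy=-y\dd t+\mathrm d\omega^1$ with $y_0=0$. For $w\in\cW_*$, variation of constants and Fatou's lemma show that the second coordinate of $\Lambda_1(0,w)$ is at least
\[
e^{-1}\int_0^1|y_r|^{-a}\dd r-2\sup_{[0,1]}|\omega|.
\]
This expression is a lower semicontinuous function of $w\in\cW$. It is infinite whenever $w$ is constant on some interval $[-1,-1+\tau]$, and such paths are dense in $\cW$. So it exceeds any given level on a dense open set.

The Gaussian measure $\bP$ charges every non-empty open subset of $\cW$, because its Cameron--Martin space contains the smooth compactly supported paths vanishing at $0$. Hence $\Lambda_1(0,\cdot)$ is essentially unbounded on every such set. No version of it is continuous at any point for the norm of $\cW$. The same argument applies to weighted H\"older norms with other exponents.

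\end{document}
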